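\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,enumitem}
\usepackage[colorlinks,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Uncomputability of chromatic numbers]{Chromatic numbers of Cayley and Schreier graphs of $\Z^2$ are not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite generating set $S$ of $\Z^d$ determines a Cayley graph on $\Z^d$ and a Schreier graph on the free part of $2^{\Z^d}$. We prove that for $d\geq2$ the chromatic number of the first graph, and the Borel and continuous chromatic numbers of the second, are not computable from $S$. For $d=2$, each of the three can be approximated by an algorithm within a factor of $2$, and within no smaller factor. Periodic colorings of a Cayley graph of $\Z^2$ can require $2-\eps$ times the optimal number of colors, and this is also sharp. For $d=1$ and every large fixed $k$, both ordinary and Borel $k$-colorability are PSPACE-complete.
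\end{abstract}

\maketitle

\section{Introduction}

Borel chromatic numbers were introduced by Kechris, Solecki and Todorcevic \cite{KST}, and the shift actions of $\Z^d$ are among the basic examples for which one would like to know them. Let $S$ be a \emph{generating set} of $\Z^d$, always assumed to be finite, symmetric, and not to contain $0$. Write $\chi(S)$ for the chromatic number of the Cayley graph $G(\Z^d,S)$. Write $\chi_B(S)$ and $\chi_c(S)$ for the Borel and the continuous chromatic number of the Schreier graph on $F(2^{\Z^d})$, the free part of the shift. Then
$$\chi(S)\leq\chi_B(S)\leq\chi_c(S).$$
For the standard generators of $\Z^2$ these numbers are $2$, $3$ and $4$, by work of Gao, Jackson, Krohne and Seward \cite{GJ,GJKS,GJKS2}. We also write $\chi_p(S)$ for the least number of colors in a proper coloring of $G(\Z^d,S)$ which is \emph{periodic}, that is, invariant under a subgroup of finite index.

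For $d=1$, the study of $\chi(S)$ goes back to Eggleton, Erd\H{o}s and Skilton \cite{EES}. Results of Greb\'{\i}k and Rozho\v{n} \cite{GR} imply that $\chi_B=\chi_c$ in this case and that this function is computable. Recently Gao, Jiang and Wang \cite{GJW} took up the problem of finding its values. They obtained formulas for several families of generating sets, and a general algorithm whose running time is exponential in $\max S$. Beyond $\Z$, Cervantes and Krebs \cite{CK} point out that no general procedure is available even for the ordinary chromatic number of an abelian Cayley graph. For the Cayley graphs given by the Voronoi vectors of a lattice, computability and the existence of periodic optimal colorings are listed as open questions in \cite{VWZ}.

In this paper we show that no general procedure exists, already for $\Z^2$, and we determine exactly how close an algorithm can get in that case.

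\begin{theorem}\label{thm:A}
Let $d\geq2$ and $0<\eps<1$. For every sufficiently large integer $k$, the following hold for generating sets $S$ of $\Z^d$.
\begin{enumerate}
\item[\rm(1)] No algorithm distinguishes the sets $S$ with $\chi_c(S)\leq k$ from those with $\chi(S)>(2-\eps)k$. In particular, each of the conditions $\chi(S)\leq k$, $\chi_B(S)\leq k$ and $\chi_c(S)\leq k$ is undecidable.
\item[\rm(2)] There is $S$ with $\chi(S)\leq k$ and $\chi_p(S)>(2-\eps)k$.
\end{enumerate}
\end{theorem}

Part (1) also covers the measurable and Baire measurable chromatic numbers, since they lie between $\chi$ and $\chi_c$. Say that a function $g$ can be \emph{approximated within a factor $\alpha$} if there is a computable rational-valued function $t$ with $t(S)\leq g(S)\leq\alpha t(S)$ for all $S$.

\begin{theorem}\label{thm:B}
The following hold for generating sets $S$ of $\Z^2$.
\begin{enumerate}
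\item[\rm(1)] Each of $\chi$, $\chi_B$ and $\chi_c$ can be approximated within a factor $\alpha$ if and only if $\alpha\geq2$.
\item[\rm(2)] $\sup_S\chi_p(S)/\chi(S)=2$.
\item[\rm(3)] $\chi_c(S)\leq2\chi_B(S)$.
\end{enumerate}
\end{theorem}

The same construction settles the complexity of the function studied in \cite{GJW}. Here the elements of $S$ are written in unary.

\begin{theorem}\label{thm:C}
Let $0<\eps<1$. For every sufficiently large integer $k$, the following hold for generating sets $S$ of $\Z$.
\begin{enumerate}
\item[\rm(1)] Each of the conditions $\chi(S)\leq k$ and $\chi_B(S)\leq k$ is {\rm PSPACE}-complete. Moreover, it is {\rm PSPACE}-hard to distinguish $\chi_B(S)\leq k$ from $\chi(S)>(2-\eps)k$.
\item[\rm(2)] There are infinitely many $S$ with $\chi_B(S)\leq k$ such that no proper coloring of $G(\Z,S)$ with at most $(2-\eps)k$ colors has a positive period less than $2^{(\max S)^{1/6}}$.
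\end{enumerate}
\end{theorem}

Thus no formula for $\chi_B(S)$ or $\chi(S)$ can be evaluated in time polynomial in $\max S$, unless $\mathrm{P}=\mathrm{PSPACE}$. The table compares the first two dimensions.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
 & $d=1$ & $d=2$\\
\hline\hline
$\chi(S)\leq k$, for large fixed $k$ & PSPACE-complete & undecidable\\
\hline
$\chi_B(S)\leq k$, for large fixed $k$ & PSPACE-complete & undecidable\\
\hline
best approximation factor & $1$ (see \cite{GR,GJW}) & $2$\\
\hline
$\sup\chi_p/\chi$ & $1$ (pigeonhole) & $2$\\
\hline
\end{tabular}
\end{center}
\medskip

There are three closely related lines of earlier work. First, hardness of coloring is classical for periodic graphs with arbitrarily many orbits of vertices, where gadgets can be used; see Burr \cite{Burr} and Orlin \cite{Orlin}. For finite circulant graphs the problem is NP-hard \cite{CGV}. Second, the existence of a continuous homomorphism from the standard Schreier graph on $F(2^{\Z^d})$ to a given finite graph is undecidable, by \cite{GJKS} for $d=2$ and \cite{Wang} for $d\geq2$. There the computation is stored in the target graph, whereas our target is a fixed complete graph. Third, a finite set $T$ tiles $\Z^d$ exactly when the Cayley graph given by $(T-T)\setminus\{0\}$ is $|T|$-colorable. So the theorems of Greenfeld and Tao \cite{GT1,GT2} give aperiodicity in high dimensions, and uncomputability of $\chi$ when $d$ is part of the input. That route is closed for $d=2$, where tiling by one set is decidable and can always be done periodically \cite{Bha}.

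The difficulty with a Cayley graph is that every edge of a gadget appears at every position. We get around this with a covering lemma for cyclic groups (Lemma~\ref{lem:cover}). It produces a $k$-colorable circulant graph in which every coloring with at most $(2-\eps)k$ colors has almost $k$ color classes that encode the same letter of a given alphabet. Any two copies of this graph must then share a color which encodes both of their letters, and we impose constraints through that color. The scheme of assigning a coordinate to each letter and decoding a coloring to a coordinate comes from hardness of approximation (see, e.g., \cite{BG}). The use of sets with distinct differences goes back at least to \cite{CGV}.

Our values of $k$ are very large, and we do not know whether $4$-colorability is decidable. We also leave open the best approximation factor for $d\geq3$, and the Voronoi case of \cite{VWZ}.

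Section~\ref{sec:2} contains preliminaries and the approximation algorithms. In Section~\ref{sec:3} we simulate pairwise constraints by proper colorings, and in Section~\ref{sec:4} we show that one fixed alphabet is enough for the constraints we need. Theorems~\ref{thm:A} and \ref{thm:B} are deduced in Section~\ref{sec:5}, and Theorem~\ref{thm:C} in Section~\ref{sec:6}.

\section{Borel combinatorics and approximation}\label{sec:2}

\subsection{Preliminaries on marker regions and tilings}

We write $\Z_q=\Z/q\Z$ and $X_d=F(2^{\Z^d})$. Distances in $\Z^d$ are measured in the supremum norm $|\cdot|$, the standard basis is $e_1,\dots,e_d$, and $v_i$ is the $i$th coordinate of $v$. Free actions are written additively. Thus $x+v$ means $v\cdot x$, and $x'-x\in\Z^d$ is defined for points in the same orbit. The graph $G(X,S)$ joins $x$ to $x+v$ for $v\in S$. The space $\Z^d$ is discrete, so every function on it is continuous.

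A partition of the orbits into finite sets is \emph{clopen} if the part containing $x$, taken relative to $x$, is a locally constant function of $x$.

\begin{theorem}[Gao--Jackson {\cite[Theorem 3.1]{GJ}}]\label{thm:GJ}
For every $D\geq2$ there is a clopen partition of $X_d$ into boxes with $D$ or $D+1$ points along each side.
\end{theorem}

We call this a \emph{$D$-partition}. Of course $\Z^d$ has one too. Two simple facts will be used.
\begin{enumerate}
\item[(M1)] A cube with at most $D$ points along each side meets at most $2^d$ boxes, because every box that meets it contains one of its corners.
\item[(M2)] Call two boxes neighbors if they are within some fixed distance. If each box has fewer than $h$ neighbors, then the boxes can be divided continuously into $h$ \emph{layers} so that neighbors lie in different layers.
\end{enumerate}
For (M2), represent each box by its least corner. Use freeness to partition these corners into countably many clopen sets, none containing the corners of two neighbors, and assign layers greedily one set at a time.

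A \emph{Wang tile} is a unit square with colored sides. A \emph{tiling} by a finite set $\cT$ of Wang tiles is a map $\Z^2\to\cT$ under which adjacent sides have equal colors.

\begin{theorem}[Berger \cite{Berger}; Gurevich--Koryakov \cite{GK}]\label{thm:wang}
Some $\cT$ has a tiling but no periodic tiling. No computable class of tile sets contains all $\cT$ with a periodic tiling and excludes all $\cT$ with no tiling.
\end{theorem}

\subsection{An approximation algorithm for chromatic numbers}

\begin{theorem}\label{thm:approx}
From a generating set $S$ of $\Z^2$ one can compute integers $t_1,t_2$ with
$$t_1\leq\chi(S)\leq\chi_p(S)\leq2t_1,\qquad t_2\leq\chi_B(S)\leq\chi_c(S)\leq2t_2.$$
\end{theorem}

\begin{proof}
Let $m=\max_{v\in S}|v|$, and let $t_1$ be the chromatic number of the strip $\Z\times[0,m)$. Proper $k$-colorings of this strip are the bi-infinite walks in a finite directed graph. Hence $t_1$ is computable and is attained by a horizontally periodic coloring. Stack copies of that coloring, alternating between two disjoint sets of colors. This gives $\chi_p(S)\leq2t_1$.

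For the second assertion we combine the category argument of \cite[Theorem 2.2]{GJW} with the adjustment of faces used in \cite{GJ}. Let $K=[-3m,3m]^2$, and let $u$ be a proper $k$-coloring of $K$. Call $\ell$ an \emph{$i$-return} of $u$ if some proper $k$-coloring of $K+[0,\ell]e_i$ shows $u$ on both $K$ and $K+\ell e_i$. Call $k$ \emph{good} if for some $u$ and $\ell_0$, every $\ell\geq\ell_0$ is both a $1$-return and a $2$-return of $u$. The $i$-returns are the lengths of the closed walks through $u$ in a finite directed graph. So we can decide whether $k$ is good, and if so we can find $u$ and $\ell_0$.

The number $\chi_B(S)$ is good. Indeed, given an optimal Borel coloring, there is $u$ such that the set $Y$ of all $x$ for which $x+K$ shows $u$ is comeager in a nonempty cylinder $U$. For all large $\ell$ the open set $U\cap(U-\ell e_i)$ is nonempty, and therefore meets $Y\cap(Y-\ell e_i)$.

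Let $t$ be the least good number, with witnesses $u$ and $\ell_0\geq20m$. Put $D=2000\ell_0$, let $t'$ be the chromatic number of the square $[0,2D)^2$, and set $t_2=\max(t,t')$. Then $t_2\leq\chi_B(S)$. It remains to show that $\chi_c(S)\leq t+t'$.

Take a $D$-partition, and call boxes neighbors if they are within distance $D$. By (M1) and (M2) there are $64$ layers. One layer at a time, move each side of each box outward by at most $D/4$, so that its line is at least $\ell_0$ away from the lines of the parallel sides of the neighbors already treated. Fewer than $256\ell_0<D/4$ displacements are excluded, and we use the least remaining one. The enlarged rectangles cover $X_2$, and any two distinct parallel sides are at least $\ell_0$ apart.

A \emph{node} is a point lying on both a horizontal and a vertical side. The nodes cut the sides into \emph{segments}. A node is at distance at least $\ell_0$ from every side not through it. Hence it is at least this far from every other node, and from every segment not ending at it. It follows that segments without a common endpoint are at least $\ell_0$ apart.

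The \emph{piece} of a segment $[z,z+\ell e_i]$ is the union of its $m$-neighborhood with the squares $z+K$ and $z+\ell e_i+K$. Color it by restricting a fixed witness that $\ell$ is an $i$-return of $u$. Suppose two points within distance $m$ lie in the $m$-neighborhoods of different segments. Then these segments leave a common node $z$ in different directions, so both points lie in $z+K$. Also, $z+K$ is more than $m$ away from all other such squares and from the $m$-neighborhoods of the segments not ending at $z$. Thus the colorings of the pieces agree on overlaps, and any edge within their union $Z$ lies in a single piece. We have properly colored $Z$ with $t$ colors.

A point outside $Z$ is more than $m$ away from every side. So each component of the graph induced on $X_2\setminus Z$ lies in one enlarged rectangle. Give it its lexicographically least proper coloring with $t'$ new colors. Every choice we have made is locally constant.
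\end{proof}

\section{Proper colorings and rule systems}\label{sec:3}

\begin{definition}
A \emph{rule system} over a finite alphabet $A$ is a finite set $\cP\subseteq A\times A\times\Z^d$ of forbidden triples which is closed under $(a,a',y)\mapsto(a',a,y)$ and $(a,a',y)\mapsto(a,a',-y)$. Its \emph{range} is the least $R\geq1$ with $|y|\leq R$ for all its triples. A map $f\colon X\to A$ is a \emph{solution} if $(f(x),f(x+y),y)\notin\cP$ for all $x,y$. It is an \emph{$N$-robust solution} if
$$(f(x),f(x+y+je_1),y)\notin\cP\quad\text{for all $x$, $y$ and $|j|\leq N$.}$$
\end{definition}

\begin{theorem}\label{thm:sim}
Fix $d\geq1$, a finite alphabet $A$, and $0<\eps<1$. For every sufficiently large $k$ there is $N$ with the following property. From a rule system $\cP$ over $A$ of range $R$ one can compute, in time polynomial in $R$, a generating set $S\subseteq[-R-N,R+N]^d$ of $\Z^d$ satisfying {\rm(a)} and {\rm(b)}.
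\begin{enumerate}
\item[\rm(a)] If $G(\Z^d,S)$ has a proper coloring $c$ with at most $(2-\eps)k$ colors, then $\cP$ has a solution on $\Z^d$ which is invariant under every period of $c$.
\item[\rm(b)] Let $X$ be $\Z^d$ or $X_d$. If $\cP$ has a continuous $N$-robust solution on $X$, then $G(X,S)$ has a continuous proper $k$-coloring.
\end{enumerate}
\end{theorem}

The proof occupies this whole section.

\subsection{The parameters}

Let $\tilde A=A\times\{0,1\}$, and call its elements \emph{letters}. When a letter appears in a triple to be tested against $\cP$, its second coordinate is ignored. Put
$$t=|\tilde A|,\qquad\eta=\eps/4,\qquad J=\lceil32t/\eta\rceil,\qquad\kappa=2d\cdot2^d,\qquad r=4\kappa.$$
These are constants, and $o(1)$ refers to $k\to\infty$. We assume throughout that $k$ is large.

By the prime number theorem there are distinct primes $p_1,\dots,p_r$ between $((1-\eta)k)^{1/r}$ and $k^{1/r}$. Their product $q$ satisfies
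\begin{equation}\label{eq:q}
(1-\eta)k\leq q\leq k,\qquad(2-\eps)k\leq2(1-\eta)q.
\end{equation}
Let $\Phi$ be the set of $u\in\Z_q$ which are nonzero modulo at most $\kappa$ of these primes. Then $0\in\Phi=-\Phi$ and $|\Phi|\leq2^rk^{1/4}$. This set will absorb the errors caused by the lack of an origin in the orbits of $X_d$.

Let $b=\lceil\log^2q\rceil$. For $a\in\tilde A$ and $1\leq j\leq J$, take disjoint index sets $I_{a,j}$ of size $b^{2j}$. Put $I_a=\bigcup_jI_{a,j}$ and $I=\bigcup_aI_a$. Note that $|I|$ is bounded by a fixed power of $\log k$. We denote the standard basis of $\Z^I$ by $[i]$, $i\in I$. Given elements $\gamma_i\in\Z_q$, we write $\gamma(z)=\sum_iz_i\gamma_i$ for $z\in\Z^I$.

\begin{lemma}
There are $\gamma_i\in\Z_q$, $i\in I$, with the following properties.
\begin{enumerate}
\item[\rm(G1)] If $z\in\Z^I$, $\|z\|_1\leq8$ and $\gamma(z)\in\Phi+\Phi+\Phi$, then $z=0$.
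\item[\rm(G2)] $|\E_{i\in I_{a,j}}\psi(\gamma_i)|^2\leq8b^{-2j}\log q$ for all $a,j$ and all nontrivial characters $\psi$ of $\Z_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $\gamma_i$ independently and uniformly. If $0<\|z\|_1\leq8$, then some coefficient of $z$ is invertible modulo $q$, so $\gamma(z)$ is uniform. Thus (G1) fails with probability at most $(2|I|+1)^8|\Phi|^3/q=o(1)$. By Hoeffding's inequality for the real and imaginary parts, each of the fewer than $tJq$ inequalities in (G2) fails with probability at most $4q^{-2}$.
\end{proof}

Fix such $\gamma_i$. Choose distinct primes $n_a>q$, $a\in\tilde A$, so large that $\Z_{n_a}$ can be partitioned into nonempty intervals $Y_i$, $i\in I_a$, with
\begin{equation}\label{eq:Y}
|Y_i|\leq\Big(1+\frac\eta4\Big)\frac{n_a}{Jb^{2j}}\qquad(i\in I_{a,j}).
\end{equation}
This is possible because the weights $1/(Jb^{2j})$ sum to $1$ over $I_a$. In particular $|Y_i|\leq n_a/b^2$. Put $N=q\prod_an_a$, so that
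$$\Z_N=\Z_q\times\prod_{a\in\tilde A}\Z_{n_a}.$$
For $h$ in $\Z$ or $\Z_N$, write $\bar h$ for its residue modulo $q$ and $h_a$ for its residue modulo $n_a$. For $u\in\Z_q$, \emph{row $u$} is the set $\{h\in\Z_N\colon\bar h=u\}$.

\begin{definition}
Let $\Delta$ be the set of $h\in\Z_N$ for which there are letters $a,a'$ and indices $i\in I_a$, $i'\in I_{a'}$ such that one of the following holds.
\begin{enumerate}
\item[(D1)] $a\neq a'$ and $\bar h\in\gamma_i-\gamma_{i'}+\Phi$.
\item[(D2)] $a=a'$, $\bar h=\gamma_i-\gamma_{i'}$ and $h_a\in Y_i-Y_{i'}$.
\end{enumerate}
A set $C\subseteq\Z_N$ is \emph{admissible} if $C-C\subseteq\Delta$. It \emph{displays} the letter $a$ if, for some $o\in\Z_q$ and $\sigma=\pm1$, it meets row $o+\sigma\gamma_i$ for at least six indices $i\in I_a$.
\end{definition}

We have $0\in\Delta=-\Delta$. Both notions are invariant under translations of $C$.

\subsection{A covering lemma}

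We begin with the structure of a single admissible set. An \emph{$a$-set with offset $o$ and sign $\sigma$} is a subset of the union of the rows $o+\sigma\gamma_i$, $i\in I_a$, whose elements in row $o+\sigma\gamma_i$ take at most $|Y_i|$ values modulo $n_a$.

\begin{lemma}\label{lem:structure}
Let $C$ be admissible. After deleting at most $10t^2b^{-2}N/q$ points, $C$ is a union of $a$-sets, with at most one for each letter $a$ displayed by $C$ and none for the other letters.
\end{lemma}

\begin{proof}
If $h\in\Delta$ and $\bar h=0$, then by (G1) we are in case (D2) with $i=i'$. The sets $Y_i-Y_i$, $i\in I_a$, are intervals centered at $0$, so their union has density at most $2b^{-2}$ in $\Z_{n_a}$. Hence $C$ has at most $2tb^{-2}N/q$ points in any row. We may therefore delete $5t$ rows.

Let $U$ be the set of rows meeting $C$, which we may assume nonempty. For $u,u'\in U$ there is a vector $\delta(u,u')$ of the form $[i]-[i']$ with $u-u'\in\gamma(\delta(u,u'))+\Phi$. By (G1) this vector is unique, and for any fixed $u_0\in U$ we have
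$$\delta(u,u')=\delta(u,u_0)-\delta(u',u_0).$$
Moreover, $\delta(u,u')=0$ forces case (D2) with $i=i'$, and hence $u=u'$.

So the vectors $\delta(u,u_0)$, $u\neq u_0$, correspond to distinct ordered pairs $(i,i')$ with $i\neq i'$. The difference of any two of these vectors has $\ell^1$-norm $2$, so any two of the pairs agree in a coordinate. Consequently all of them agree in the same coordinate. We obtain a sign $\sigma$ and an injection $\iota\colon U\to I$ with
$$\delta(u,u')=\sigma\big([\iota(u)]-[\iota(u')]\big),$$
where $\iota(u_0)$ is the common coordinate and $\iota(u)$ is the other one.

Let $U_a=\iota^{-1}(I_a)$. If $|U_a|\leq5$, delete these rows. Otherwise, for $u\in U_a$, let $P_u$ be the set of residues modulo $n_a$ of the points of $C$ in row $u$. For distinct $u,u'\in U_a$, the uniqueness of $\delta(u,u')$ shows that every difference between points of $C$ in these two rows falls under (D2), and that
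$$u-u'=\sigma(\gamma_{\iota(u)}-\gamma_{\iota(u')}),\qquad P_u-P_{u'}\subseteq\sigma(Y_{\iota(u)}-Y_{\iota(u')}).$$
By the first relation, $o=u-\sigma\gamma_{\iota(u)}$ is constant on $U_a$, so $C$ displays $a$. The right side of the second has $|Y_{\iota(u)}|+|Y_{\iota(u')}|-1<n_a$ elements, so the Cauchy--Davenport theorem gives
$$|P_u|+|P_{u'}|\leq|Y_{\iota(u)}|+|Y_{\iota(u')}|.$$
Thus $|P_u|>|Y_{\iota(u)}|$ for at most one $u\in U_a$. Once that row is deleted, the part of $C$ in the rows of $U_a$ is an $a$-set.
\end{proof}

Many $a$-sets may have the same offset, and (G2) alone does not control such multiplicities. This is the reason for using $J$ different scales: any given multiplicity causes trouble at only one of them. The next estimate is in the spirit of Talagrand's question on regularization by convolution \cite{Tal}. For $m\colon\Z_q\to[0,\infty)$ put
$$T_{a,\sigma}m=\frac1J\sum_{j=1}^JT_jm,\qquad\text{where}\quad T_jm(u)=\E_{i\in I_{a,j}}m(u-\sigma\gamma_i).$$

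\begin{lemma}\label{lem:smooth}
If $\E m\leq1$, then $T_{a,\sigma}m(u)\leq\E m+\eta/4$ for all but at most $q/(4t)$ elements $u\in\Z_q$.
\end{lemma}

\begin{proof}
For each $j$ write $m=m_j^-+m_j^0+m_j^+$, by restricting $m$ to the sets where its value lies in $[0,b^{2j-1})$, $[b^{2j-1},b^{2j+1})$ and $[b^{2j+1},\infty)$, respectively.

The support of $m_j^+$ has density at most $b^{-2j-1}$, so the support of $T_jm_j^+$ has density at most $1/b$. By Parseval's identity and (G2),
$$\E\,|T_jm_j^--\E m_j^-|^2\leq8b^{-2j}\log q\cdot\E(m_j^-)^2\leq\frac{8\log q}{b}=o(1).$$
The functions $m_j^0$ have disjoint supports, so $\sum_j\E\,T_jm_j^0\leq1$. Outside a set of density at most $J/b$ we therefore have
$$T_{a,\sigma}m-\E m\leq\frac1J\sum_j\big(T_jm_j^0+|T_jm_j^--\E m_j^-|\big),$$
and the right side is a nonnegative function of mean at most $1/J+o(1)$. By Markov's inequality, the exceptional set has density at most $4/(\eta J)+o(1)\leq1/(8t)+o(1)$.
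\end{proof}

\begin{lemma}\label{lem:cover}
If $\Z_N$ is partitioned into at most $2q$ admissible sets, then some letter is displayed by more than $(1-\eta)q$ of them.
\end{lemma}

\begin{proof}
Suppose not, and apply Lemma~\ref{lem:structure} to each set. At most $20t^2b^{-2}N$ points are deleted in all. Let $m_{a,\sigma}(o)$ be the number of resulting $a$-sets with offset $o$ and sign $\sigma$. By assumption, $\E m_{a,1}+\E m_{a,-1}\leq1-\eta$. Applying Lemma~\ref{lem:smooth} to these $2t$ functions, we find at least $q/2$ rows $u$ such that
$$\sum_\sigma T_{a,\sigma}m_{a,\sigma}(u)\leq1-\eta/2\qquad\text{for every letter $a$.}$$
Fix such a row. By \eqref{eq:Y}, the number of residues modulo $n_a$ taken in this row by all the $a$-sets together is at most
$$\sum_\sigma\sum_{i\in I_a}m_{a,\sigma}(u-\sigma\gamma_i)|Y_i|\leq\Big(1+\frac\eta4\Big)\Big(1-\frac\eta2\Big)n_a\leq\Big(1-\frac\eta4\Big)n_a.$$
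The row is a copy of $\prod_a\Z_{n_a}$. Choosing an unused residue in each coordinate, we see that a proportion at least $(\eta/4)^t$ of it lies in no $a$-set for any $a$. So at least $\frac12(\eta/4)^tN$ points must have been deleted. This is a contradiction, since $b\to\infty$.
\end{proof}

\subsection{The generating set}

For letters $a,a'$ and $y\in\Z^d$, put
\begin{align*}
E(a,a')&=\{\gamma_i-\gamma_{i'}\colon i\in I_a,\ i'\in I_{a'}\}+\Phi,\\
E_y&=\{0\}\cup\bigcup\{E(a,a')\colon(a,a',y)\notin\cP\}.
\end{align*}
Let $S$ consist of the following vectors.
\begin{enumerate}
\item[(S1)] All $je_1$ with $|j|<N$ and $j\bmod N\notin\Delta$.
\item[(S2)] All $v=y+je_1$ with $|y|\leq R$, $|j|<N$ and $\bar v_1\notin E_y$.
\end{enumerate}
We have $0\notin S$, and $S=-S$ because $E_y=-E_y=E_{-y}$. The union of all the sets $E(a,a')$ contains $0$ and has at most $|I|^2|\Phi|<q/2$ elements. So it omits two consecutive residues $j,j+1$ with $0<j<q-1$. Then $S$ contains $je_1$, $(j+1)e_1$ and $je_1+e_l$ for $2\leq l\leq d$, and hence generates $\Z^d$. The parameters do not depend on $\cP$, so $S$ is computable in time polynomial in $R$.

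\subsection{Proof of the lower bound (a)}

For $x\in\Z^d$, identify the window $x+\{0,\dots,N-1\}e_1$ with $\Z_N$ by reducing the first coordinate. By (S1), the color classes of $c$ in this window are admissible. By \eqref{eq:q} and Lemma~\ref{lem:cover}, some letter is displayed by more than $(1-\eta)q$ of them. Let $f(x)$ be the first such letter in a fixed order. Then $f$ is invariant under the periods of $c$.

Let $|y|\leq R$, $a=f(x)$ and $a'=f(x+y)$. We must show that $(a,a',y)\notin\cP$. Since there are at most $2(1-\eta)q$ colors, one color displays $a$ in the window at $x$ and $a'$ in the window at $x+y$. By (S2), the difference of any two rows that it meets in these two windows lies in $E_y$. So there are $o\in\Z_q$, signs $\sigma,\sigma'$, and six-element sets $I'\subseteq I_a$ and $I''\subseteq I_{a'}$ such that
$$o+\sigma'\gamma_l-\sigma\gamma_i\in E_y\qquad(i\in I',\ l\in I'').$$
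This element lies in $\gamma(z_{il})+\Phi$, where $z_{il}$ is either $0$ or a difference of two basis vectors whose letters form a pair not forbidden at $y$. The vector
$$z=z_{il}-\sigma'[l]+\sigma[i]$$
has $\|z\|_1\leq4$ and $\gamma(z)\in o+\Phi$. By (G1), it does not depend on $i$ and $l$. Choose distinct $i\in I'$ and $l\in I''$ outside its support. Then $z_{il}=z+\sigma'[l]-\sigma[i]$ has nonzero coefficients at $i$ and $l$, so it equals $\pm([l]-[i])$. By the symmetry of $\cP$, this gives $(a,a',y)\notin\cP$. Thus the first coordinate of $f$ is the required solution.

\subsection{Proof of the upper bound (b)}

We need a continuous substitute for the first coordinate modulo $q$.

\begin{lemma}\label{lem:phase}
For every integer $\rho\geq1$ there is a continuous $\omega\colon X\to\Z_q$ with $\omega(x+v)-\omega(x)\in\bar v_1+\Phi$ whenever $|v|\leq\rho$.
\end{lemma}

\begin{proof}
Take a $3\rho r$-partition, and let $\pi(x)$ be the first coordinate of $x$ relative to the least corner of its box. Put $w=(3\rho,\dots,3\rho)$ and define $\omega$ by
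$$\omega(x)\equiv\pi(x+lw)\pmod{p_l}\qquad(1\leq l\leq r).$$
If $\omega(x+v)-\omega(x)\not\equiv v_1\pmod{p_l}$, then $x+lw$ is within $\rho$ of a face of its box. By (M1), the points $x+lw$ lie in at most $2^d$ boxes. Each of the $2d$ faces of such a box accounts for at most one $l$. So the congruence fails for at most $\kappa$ of the primes.
\end{proof}

Fix $\omega$ for $\rho=R+2N$. Take a $2N$-partition, and cut each line of each box in direction $e_1$ into two \emph{blocks}: its first $N$ points, marked $0$, and the rest, marked $1$. Two points on one line which have the same mark and are less than $N$ apart lie in the same block.

Let $f$ be a continuous $N$-robust solution. Write $x=x^*+je_1$, where $x^*$ is the first point of the block of $x$. Let $a\in\tilde A$ consist of $f(x)$ and the mark of that block, and let $i\in I_a$ be the index with $j\bmod n_a\in Y_i$. Define
$$c(x)=\omega(x^*)+\bar j-\gamma_i\in\Z_q.$$
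This is continuous and uses at most $q\leq k$ colors.

Suppose that $v\in S$ and that $x'=x+v$ has the same color as $x$. Denote its data by $x'^*,j',a',i'$. Since $x'^*-x^*=v+(j-j')e_1$ has norm at most $\rho$, we get
\begin{equation}\label{eq:same}
\gamma_{i'}-\gamma_i=\omega(x'^*)-\omega(x^*)+\overline{j'-j}\in\bar v_1+\Phi.
\end{equation}

Case 1: $v$ arises from $y$ as in (S2). Robustness gives $(a,a',y)\notin\cP$. So \eqref{eq:same} gives $\bar v_1\in E(a',a)\subseteq E_y$, a contradiction.

Case 2: $v$ is as in (S1). If $a\neq a'$, then \eqref{eq:same} shows that $v_1$ satisfies (D1). If $a=a'$, then $x$ and $x'$ lie in the same block, so $v_1=j'-j$. Hence $\bar v_1=\gamma_{i'}-\gamma_i$ and $v_1\bmod n_a\in Y_{i'}-Y_i$, which is (D2). Either way $v_1\bmod N\in\Delta$, a contradiction.

So $c$ is proper, and Theorem~\ref{thm:sim} is proved.\qed

\section{Rule systems over a fixed alphabet}\label{sec:4}

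The number of colors in Theorem~\ref{thm:sim} depends on the alphabet but not on the range. To keep it fixed, we now encode symbols from an arbitrarily large set by distances. In this section $d\in\{1,2\}$, and $X$ is any zero-dimensional Polish space with a free continuous action of $\Z^d$.

Let $\Theta=\{1,\dots,16\}\times\Z_{30}^d$ be the set of \emph{types}. The first coordinate of a type is its \emph{layer}. For $v\in\Z^d$, the type $\theta+v$ is obtained by adding $v$ to the second coordinate.

\begin{definition}
A \emph{domino system} consists of
\begin{itemize}
\item a finite nonempty set $W$ of symbols, where each $w\in W$ has a type $\theta(w)$ and a set $O(w)\subseteq\{\pm e_1,\dots,\pm e_d\}$ of \emph{open sides};
\item a finite nonempty set $V\subseteq\Z^d$ with $2v\notin30\Z^d$ for all $v\in V$;
\item for each $v\in V$, a set $\Gamma_v$ of pairs $(w,w')$ of symbols with $\theta(w')=\theta(w)+v$.
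\end{itemize}
We put $n=\max_{v\in V}|v|$. A \emph{site} is a pair $(z,w)\in X\times W$. Its position is $z$, and its type, layer and open sides are those of $w$.
\end{definition}

\begin{definition}
A \emph{layout} on $X$ at scale $L$ is a clopen set $\Sigma$ of sites with the following properties.
\begin{enumerate}
\item[(L1)] Every point of $X$ is within $L$ of a site of $\Sigma$.
\item[(L2)] If $(z,w)\in\Sigma$ and $e\in O(w)$, then $\Sigma$ has a site of type $\theta(w)+e$ within $L+1$ of $z$.
\item[(L3)] If $(z,w),(z',w')\in\Sigma$ have the same layer and $|z'-z|\leq(n+25)L$, then there is $v\in\Z^d$ with $|z'-z-Lv|\leq1$ and $\theta(w')=\theta(w)+v$. If $v=0$ the sites are equal, and if $v\in V$ then $(w,w')\in\Gamma_v$.
\end{enumerate}
A \emph{rough layout} at scale $L$ with tolerance $N$ is a nonempty set $\Sigma$ of sites in $\Z^d$ such that the following hold for all $(z,w),(z',w')\in\Sigma$.
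\begin{enumerate}
\item[(K1)] If $e\in O(w)$, then $\Sigma$ has a site of type $\theta(w)+e$ within $4L$ of $z$.
\item[(K2)] If $|z'-z|\leq20L$ and $\theta(w')=\theta(w)+v$ with $|v|\leq2$, then $z'-z$ is within $4N$ of $Lv$ or $-Lv$. If moreover $v=0$, the sites are equal.
\item[(K3)] If $v\in V$, $\theta(w')=\theta(w)+v$, and $z'-z$ is within $4nN$ of $Lv$ or $-Lv$, then $(w,w')\in\Gamma_v$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:fixed}
There is a finite alphabet $A$, depending only on $d$, with the following property. From $N\geq1$ and a domino system one can compute, in time polynomial in $N$, $n$ and $|W|$, a rule system $\cP$ over $A$ of range at most $(n+20)L$, where $L=8000nN|W|^3$, such that:
\begin{enumerate}
\item[\rm(a)] every solution of $\cP$ on $\Z^d$ yields a rough layout at scale $L$ with tolerance $N$, invariant under the periods of the solution;
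\item[\rm(b)] if $X$ has a layout at scale $L$, then $\cP$ has a continuous $N$-robust solution on $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $W$ with $\{0,\dots,|W|-1\}$ and put
$$\alpha_w=4|W|^3+w+2|W|w^2,\qquad p_w=20nN\alpha_we_1.$$
Then $4|W|^3\leq\alpha_w<8|W|^3$, so $|p_w|<L/50$. A nonzero difference $\alpha_{u'}-\alpha_u$ determines $u'-u$ by reduction modulo $2|W|$, and then it determines $u$ and $u'$. It is also smaller in absolute value than any sum $\alpha_w+\alpha_{w'}$. Hence, for any choice of signs,
\begin{equation}\label{eq:sidon}
\pm p_w\pm p_{w'}=p_{u'}-p_u\neq0\quad\Longrightarrow\quad\{w,w'\}=\{u,u'\}.
\end{equation}

There are two \emph{channels} $\theta$ and $\theta^*$ for each type $\theta$. A site $(z,w)$ of type $\theta$ will be marked at $z$ in channel $\theta$ and at $z+p_w$ in channel $\theta^*$. An element of $A$ specifies, for each channel, either a blank or a pair $(s,\nu)\in\{-1,0,1\}^d\times\{0,1\}$. Given $f\colon X\to A$, say that a channel $\lambda$ is \emph{lit} at $x$ if its entry at $x$ has $\nu=1$. Say that $x$ is a \emph{$\lambda$-center} if this entry has $s=0$. Write $y\approx\pm y'$ if $y$ is within $4N$ of $y'$ or of $-y'$. We impose the following rules.
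\begin{enumerate}
\item[(R1)] If a channel is lit at $x$ and $|y|\leq3L$, then it is not blank at $x+y$.
\item[(R2)] Suppose a channel has vectors $s$ at $x$ and $s'$ at $x+y$, and let $1\leq i\leq d$. If $|y|\leq1$, then $s_is_i'\geq0$. If $|y|=|y_i|=6L$, then $s_is_i'=-1$.
\item[(R3)] At every point some channel $\theta\in\Theta$ is lit. At every $\theta$-center the channel $\theta^*$ is lit.
\item[(R4)] If $x$ is a $\theta$-center, $x+y$ is a $(\theta+v)$-center, $|v|\leq2$ and $|y|\leq20L$, then $y\approx\pm Lv$.
\item[(R5)] If $x$ is a $\theta$-center, $x+y$ is a $\theta^*$-center and $|y|\leq3L$, then $y\approx\pm p_w$ for some $w$ of type $\theta$ such that $\theta+e$ is lit at $x$ for all $e\in O(w)$.
\item[(R6)] If $v\in V$, $x$ is a $\theta^*$-center, $x+y$ is a $(\theta+v)^*$-center, and $y$ is within $L/2$ of $Lv$ or $-Lv$, then $y\approx\pm(Lv+p_{u'}-p_u)$ for some $(u,u')\in\Gamma_v$ with $\theta(u)=\theta$.
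\end{enumerate}
Each rule is a condition on $(f(x),f(x+y),y)$, with $y=0$ in (R3), and is unchanged when the last entry is negated. Let $\cP$ consist of the violating triples, together with those obtained from them by exchanging the first two entries. This exchange only reverses the roles of the two points, so it affects neither the solutions nor the robust solutions.

(a) Fix a solution. We first claim that if $\lambda$ is lit at $x$, then there is a $\lambda$-center within $3L$ of $x$. By (R1), the vector $s$ of this channel is defined throughout $x+[-3L,3L]^d$. By (R2), $s_i$ is identically $1$ on one of the two faces perpendicular to $e_i$, and identically $-1$ on the other. Extend $s$ to the real cube by multilinear interpolation on unit cubes. By the Poincar\'e--Miranda theorem, the extension has a zero. By (R2), no $s_i$ takes both signs on a unit cube containing this zero. So $s=0$ at each vertex that has positive weight in the interpolation there. This proves the claim.

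By (R4), two $\theta$-centers within $20L$ are within $4N$. Thus the $\theta$-centers fall into clusters of diameter at most $4N$, which are more than $20L$ apart. Let $z$ be the lexicographically least point of a cluster. By (R3) and the claim, there is a least $\theta^*$-center $z^*$ within $3L$ of $z$. Rule (R5) gives a symbol $w$ of type $\theta$ with $z^*-z\approx\pm p_w$, and this symbol is unique. Let $\Sigma$ be the set of all sites $(z,w)$ so obtained. It is invariant under the periods of the solution, and it is nonempty by (R3) and the claim. Property (K1) follows from (R5) and the claim, and (K2) follows from (R4).

Now take two sites as in (K3), and let $y$ be the difference of their chosen centers in the starred channels. For a suitable sign $\sigma$ and suitable further signs, $y$ is within $12nN$ of $\sigma(Lv\pm p_w\pm p_{w'})$. In particular it is within $L/2$ of $\sigma Lv$. By (R6), it is within $4N$ of $\sigma'(Lv+p_{u'}-p_u)$ for a sign $\sigma'$ and some $(u,u')\in\Gamma_v$ with $\theta(u)=\theta(w)$. Necessarily $\sigma'=\sigma$. So $\pm p_w\pm p_{w'}$ and $p_{u'}-p_u$ are within $16nN$ of each other. Both are multiples of $20nNe_1$, and hence they are equal. Since $u$ and $u'$ have different types, \eqref{eq:sidon} gives $(w,w')=(u,u')\in\Gamma_v$.

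(b) Fix a layout. Let $M_\theta$ and $M_{\theta^*}$ be the sets of points $z$ and $z+p_w$, respectively, as $(z,w)$ ranges over its sites of type $\theta$. By (L3), distinct sites of the same type are more than $26L$ apart. So distinct points of any $M_\lambda$ are more than $25L$ apart.

Make channel $\lambda$ blank at $x$ unless $x=z+v$ with $z\in M_\lambda$ and $|v|\leq11L/2$. In that case let $s_i$ be the sign of $v_i$ if $|v_i|>N$ and $0$ otherwise, and let $\nu=1$ exactly when $|v|\leq2L$. This defines a continuous map $f$, whose $\lambda$-centers are the points within $N$ of $M_\lambda$. We check the rules with $x+y$ replaced by any point $x'$ within $N$ of it.

Rule (R1) holds because $5L+N\leq11L/2$. In (R2), both entries come from the same point of $M_\lambda$. Opposite signs require a distance of at least $2N+2$, which gives the first part. Two numbers in $[-11L/2,11L/2]$ differing by at least $6L-N$ have opposite signs and absolute values greater than $N$, which gives the second. Rule (R3) follows from (L1) and the bound on $|p_w|$.

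In (R4) the centers come from sites with $|z'-z-y|\leq3N$. The vector provided by (L3) has norm at most $21$ and is congruent to $v$ modulo $30$, so it is $v$. Hence $|y-Lv|\leq3N+1\leq4N$. In (R5) both centers come from the same site $(z,w)$. So $|y-p_w|\leq3N$, and the required channels are lit by (L2). In (R6) the centers come from sites with
$$|z'+p_{w'}-z-p_w-y|\leq3N.$$
Thus $z'-z$ is within $3L/4$ of $Lv$ or $-Lv$, and the vector provided by (L3) is $v$ or $-v$. It is congruent to $v$ modulo $30$ and $2v\notin30\Z^d$, so it is $v$. Therefore $(w,w')\in\Gamma_v$, and (R6) holds with this pair.
\end{proof}

\section{Borel chromatic numbers for $\Z^d$-actions}\label{sec:5}

Let $\cT$ be a nonempty finite set of Wang tiles. We define a two-dimensional domino system with $V=\{e_1,e_2\}$. A symbol is a tuple $(\tau,c_1,c_2,O,\theta)$ consisting of a tile, two side colors, a set of open sides and a type. We require that whenever $e\in\{\pm e_i\}$ is not open, the side of $\tau$ facing $e$ has color $c_i$. A pair $(w,w')$ belongs to $\Gamma_{e_i}$ if, with the evident notation,
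\begin{itemize}
\item $\theta'=\theta+e_i$ and $c_i'=c_i$;
\item the side of $\tau$ facing $e_i$ matches the side of $\tau'$ facing $-e_i$;
\item $e_i\in O$, $-e_i\in O'$, and $O\cap\{\pm e_{3-i}\}=O'\cap\{\pm e_{3-i}\}$.
\end{itemize}
The effect is that a line of tiles can stop at both ends only if its two end colors agree. For $d\geq2$, let $\Z^2$ act on $\Z^d$ and on $X_d$ through the first two coordinates.

\begin{lemma}\label{lem:wang}
Let $N\geq1$ and $L\geq100N$.
\begin{enumerate}
\item[\rm(i)] If $\cT$ has a tiling, then $\Z^d$ has a layout at scale $L$.
\item[\rm(ii)] If $\cT$ has a periodic tiling, then $X_d$ has a layout at scale $L$.
\item[\rm(iii)] If there is a rough layout at scale $L$ with tolerance $N$, then $\cT$ has a tiling. If the rough layout is periodic, then $\cT$ has a periodic tiling.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In each coset of $\Z^2$, put the tile with coordinates $v$ at position $Lv$. Give it type $(1,v\bmod30)$, make all its sides open, and use constant $c_1,c_2$.

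(ii) Let the tiling have periods $\pi e_1$ and $\pi e_2$ with $\pi\geq60$, and put $D=\pi L$. Slicing the boxes of a $D$-partition of $X_d$ gives a clopen partition of the $\Z^2$-orbits into rectangles. The $26L$-neighborhood of a rectangle in its $\Z^2$-orbit has at most $2D$ points along each side. So by (M1) and (M2), we can assign $16$ layers so that rectangles within $26L$ of each other have different layers.

In a rectangle with least corner $z_0$, put a site at $z_0+Lv$ for each $v\in\{0,\dots,\pi-1\}^2$. Its tile is the one with coordinates $v$. Its type consists of the layer of the rectangle and $v\bmod30$. A side is open unless it leads out of this $\pi\times\pi$ square. Finally, $c_i$ is the common color at the two ends of the line of the square through $v$ in direction $e_i$. Properties (L1) and (L2) are clear. Property (L3) holds because the two sites in it belong to the same rectangle.

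(iii) If $e$ is an open side of a site $s$, let $s+e$ denote the site given by (K1). It is unique by (K2). By (K2) and (K3), the symbols of $s$ and $s+e$, in the appropriate order, are related by $\Gamma_{e_i}$, where $e=\pm e_i$. Hence $-e$ is open at $s+e$, and a side $e'$ perpendicular to $e$ is open at $s+e$ if and only if it is open at $s$. When it is, the two sites $(s+e)+e'$ and $(s+e')+e$ have the same type and are within $16L$, so they are equal. In the same way, $(s+e)+(-e)=s$.

Fix a site $s_0$. Let $Q_i$ be the interval of integers $m$ for which $s_0+me_i$ can be reached by repeated steps. By the preceding paragraph and induction on $|m_2|$, the sites
$$s(m_1,m_2)=(s_0+m_1e_1)+m_2e_2,\qquad(m_1,m_2)\in Q_1\times Q_2,$$
are all defined, adjacent ones differ by a step, and no side leading out of $Q_1\times Q_2$ is open. Their tiles form a tiling of $Q_1\times Q_2$. If $Q_i$ is finite, the constancy of $c_i$ along lines shows that the two boundaries perpendicular to $e_i$ match, so the tiling can be repeated in that direction. Thus $\cT$ tiles a quadrant, and by compactness it tiles the plane.

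Suppose the rough layout is invariant under a subgroup of finite index. This subgroup has finitely many orbits of sites, and its action commutes with steps. If $Q_1$ is infinite, there are $m<m'$ such that $s(m,0)$ and $s(m',0)$ lie in one orbit. Then columns $m$ and $m'$ carry the same symbols, and we replace $Q_1$ by $[m,m')$. Treat $Q_2$ in the same way. We obtain a finite rectangle whose opposite boundaries match, and hence a periodic tiling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $A$ from Proposition~\ref{prop:fixed} in dimension $2$, and take $k$ and $N$ from Theorem~\ref{thm:sim} in dimension $d$. Given $\cT$, form the domino system above and its rule system $\cP$. Regard $\cP$ as a rule system in $\Z^d$ through the inclusion $\Z^2\subseteq\Z^d$. This does not change the meaning of robustness, which involves only the direction $e_1$. Let $S$ be the generating set given by Theorem~\ref{thm:sim}. It is computable from $\cT$.

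A solution on $\Z^d$ restricts to one on $\Z^2$, and periodicity is preserved. So Lemma~\ref{lem:wang}, Proposition~\ref{prop:fixed} and Theorem~\ref{thm:sim} give the following implications.
$$\begin{array}{lcl}
\text{$\cT$ has a tiling}&\Longrightarrow&\chi(S)\leq k,\\
\text{$\cT$ has a periodic tiling}&\Longrightarrow&\chi_c(S)\leq k,\\
\text{$\cT$ has no tiling}&\Longrightarrow&\chi(S)>(2-\eps)k,\\
\text{$\cT$ has no periodic tiling}&\Longrightarrow&\chi_p(S)>(2-\eps)k.
\end{array}$$
Both parts now follow from Theorem~\ref{thm:wang}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
All the upper bounds are contained in Theorem~\ref{thm:approx}, and the lower bound in (2) follows from Theorem~\ref{thm:A}(2). Suppose that $t$ approximates one of $\chi$, $\chi_B$, $\chi_c$ within a factor $2-\eps$. Then $\chi_c(S)\leq k$ implies $t(S)\leq k$, while $\chi(S)>(2-\eps)k$ implies $t(S)>k$. This contradicts Theorem~\ref{thm:A}(1).
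\end{proof}

\section{Borel chromatic numbers for $\Z$-actions}\label{sec:6}

In dimension one we replace Wang tilings by the following problem. An instance consists of a finite nonempty set $B$, an integer $n\geq2$ written in unary and not divisible by $15$, and relations $H_1,H_n\subseteq B\times B$. A \emph{run} is a map $\beta\colon\Z\to B$ with $(\beta(j),\beta(j+v))\in H_v$ for all $j$ and $v\in\{1,n\}$. The next lemma is a standard encoding of computations (compare \cite{Orlin}).

\begin{lemma}\label{lem:run}
The existence of a run is {\rm PSPACE}-hard. For every large $n$ not divisible by $15$, there is an instance with $|B|=O(n)$ which has a run, and in which all periods of runs are multiples of $n2^n$.
\end{lemma}

\begin{proof}
Fix a deterministic one-tape machine deciding a given language in PSPACE, and regard halting configurations as their own successors. Given an input, choose $n$ of polynomial size, not divisible by $15$, so that the machine uses fewer than $n$ cells and fewer than $2^n$ steps.

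Each entry of a run carries a column number in $\Z_n$, which increases by one at each position. This cuts the run into rows of length $n$. A row stores an $n$-bit counter, the carries arising when $1$ is added to it, and a tape configuration. It also stores a flag, constant along the row and equal to the final carry. The counter of the next row is larger by one modulo $2^n$. If the flag is off, the next tape is obtained by the local transition rule of the machine. If the flag is on, no cell may contain the head in a nonaccepting state, and the next tape is the initial configuration.

Each condition involves only the entries at $j-1$, $j$, $j+1$ and $j+n$. Using triples of consecutive entries as symbols, we obtain an instance with $|B|=O(n)$. In every run the flag is on exactly once in each $2^n$ consecutive rows, and the rows after one flag, up to the next, record the whole computation. So a run exists if and only if the input is accepted. The column numbers and the counter force every period to be a multiple of $n2^n$. For the second assertion, use a machine which accepts at once.
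\end{proof}

To an instance we associate the domino system with $W=B\times\Z_{30}$ and $V=\{1,n\}$. The symbol $(u,j)$ has type $(1,j)$, and both of its sides are open. The relation $\Gamma_v$ consists of the pairs $((u,j),(u',j+v))$ with $(u,u')\in H_v$.

\begin{lemma}\label{lem:line}
Let $N\geq1$ and $L\geq100N$. If there is a run, then $X_1$ has a layout at scale $L$. If there is a rough layout at scale $L$ with tolerance $N$, then there is a run. If this rough layout has period $\Pi>0$, then there is a run with a positive period at most $30\Pi$.
\end{lemma}

\begin{proof}
If there is a run, then by the pigeonhole principle there is a periodic run $\beta$. Let $\pi>n+26$ be a period of $\beta$ divisible by $30$, and take a $\pi L$-partition of $X_1$. In an interval with first point $z_0$, put the symbol $(\beta(j),j\bmod30)$ at $z_0+Lj$ for $0\leq j<\pi$. Consecutive sites are $L$ or $L+1$ apart, and the larger gap occurs at most once among any $\pi$ consecutive gaps. This gives (L1)--(L3).

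Conversely, start from any site of a rough layout. Apply (K1) repeatedly with $e=1$ to obtain sites $(z_j,w_j)$, $j\geq0$, each uniquely determined by its predecessor. By (K2), $z_{j+1}-z_j$ is within $4N$ of $\pm L$, and $z_{j+2}-z_j$ is within $4N$ of $\pm2L$. So all steps have the same direction, and $z_{j+n}-z_j$ is within $4nN$ of $\pm nL$. By (K3), $(w_j,w_{j+v})\in\Gamma_v$ for $v\in\{1,n\}$. Compactness now gives a run.

If the rough layout has period $\Pi$, then two of the first $30\Pi+1$ sites have the same type and congruent positions modulo $\Pi$. By (K2), a translation by a multiple of $\Pi$ takes one to the other. So the sequence $(w_j)$ is eventually periodic with period at most $30\Pi$, and its periodic part extends to a run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $A$ from Proposition~\ref{prop:fixed} and $k,N$ from Theorem~\ref{thm:sim}, both in dimension $1$. These results turn an instance into a generating set $S$ of $\Z$ in polynomial time, with $\max S=O(n^2|B|^3)$. By Lemma~\ref{lem:line}, we have $\chi_B(S)\leq k$ if there is a run, and $\chi(S)>(2-\eps)k$ if there is none. With Lemma~\ref{lem:run}, this proves the hardness assertions in (1).

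For membership in PSPACE, consider the directed graph whose vertices are the proper $k$-colorings of $\{0,\dots,\max S\}$ and whose edges correspond to moving this window by one step. We have $\chi(S)\leq k$ if and only if this graph has a closed walk. By \cite[Lemma 3.2]{GJW}, $\chi_B(S)\leq k$ if and only if some vertex lies on closed walks of coprime lengths, or equivalently on closed walks of two consecutive lengths. Both conditions can be checked in nondeterministic polynomial space by guessing the walks step by step, simultaneously in the second case. Savitch's theorem completes the proof of (1).

For (2), use the instances in the second assertion of Lemma~\ref{lem:run}. The resulting sets satisfy $\chi_B(S)\leq k$ and $\max S=O(n^5)$. A proper coloring with at most $(2-\eps)k$ colors and period $\Pi>0$ yields a rough layout with period $\Pi$, and hence a run with a positive period at most $30\Pi$. Thus $\Pi\geq n2^n/30$, which exceeds $2^{(\max S)^{1/6}}$ for large $n$. Each of these sets has some periodic proper $k$-coloring, so infinitely many different sets occur.
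\end{proof}

\end{document}
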